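\documentclass[12pt]{article}
\usepackage[body={17cm,23cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\RR}{\mathbb R}
\newcommand{\sT}{\mathsf T}
\newcommand{\dd}{\mathrm d}

\title{\bf Tri-vector deformations of eleven-dimensional supergravity
beyond free group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tri-vector made of Killing vectors defines a U-duality rotation of an
eleven-dimensional background. Existing proofs that this rotation maps solutions
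to solutions need an invariant frame, and therefore a free group action. We prove
a solution-generating theorem for symmetry algebras of any dimension and with
any isotropy. It holds in the untruncated $E_{6(6)}$ Exceptional Field Theory
(ExFT), and for warped products in the $E_{7(7)}$ theory. Isotropy changes the
answer: a deformation of flat space shows that unimodularity is not sufficient
even in the SL(5) theory. We also show that every unimodular solution of the
generalized Yang-Baxter equation on a compact Lie algebra is abelian, and we
describe all unimodular solutions of rank at most six. One of them does not
decompose into TsT transformations and uplifted Yang-Baxter deformations.
\end{abstract}

\tableofcontents

\section{Introduction}

Yang-Baxter deformations of type II supergravity extend the TsT transformation
\cite{LM} to non-commuting isometries. The input is a bi-vector made of Killing
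vectors. The output is a solution when the bi-vector obeys the Classical
Yang-Baxter Equation (CYBE) and is unimodular \cite{BW,BM}.

An eleven-dimensional version was proposed by Bakhmatov, Deger, Musaev,
\'O Colg\'ain and Sheikh-Jabbari \cite{BDMOS}, starting from a change of frame in
the SL(5) ExFT \cite{BlairMalek}. Its parameter is
\begin{equation}\label{Omega}
\Omega=\frac1{3!}\,\rho^{\alpha\beta\gamma}\,k_\alpha\wedge k_\beta\wedge k_\gamma,
\qquad [k_\alpha,k_\beta]=f_{\alpha\beta}{}^\gamma k_\gamma ,
\end{equation}
where the Killing vectors $k_\alpha$ span a Lie algebra $\g$ and $\rho$ is
constant. These authors derived a generalized CYBE and a trace condition from the
non-geometric fluxes and tested them on examples. They asked what happens for
larger duality groups, and whether any deformation is intrinsically
eleven-dimensional.

Much has been done since. Exceptional Drinfeld algebras gave the Yang-Baxter and
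unimodularity conditions on group manifolds \cite{Sakatani,MT,MST,Sakatani2}.
Non-abelian, non-unimodular deformations of $AdS_4\times S^7$ were found in
\cite{BGM}. The most general solution-generating results are due to Gubarev and
Musaev \cite{GM}, for tri- and six-vectors in a scalar truncation of the
$E_{6(6)}$ theory, and to Barakin, Gubarev and Musaev \cite{BarGM}, for the
untruncated SL(5) theory. Musaev and Petrov \cite{MP} found no real solutions of
the two conditions on $\mathfrak{su}(3)$ or $\mathfrak{so}(5)$, and raised the
question of larger compact algebras.

The proofs in \cite{GM,BarGM} rest on invariance of the generalized fluxes.
Bogatyrev, Musaev and Petrov \cite{BMP} recently pointed out that this method
needs a frame preserved by every $k_\alpha$, and they removed the assumption for
bi-vectors in the NS-NS sector in ten dimensions. The assumption is a strong one.
A Killing vector that preserves a frame and vanishes at one point vanishes
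everywhere, so $\g$ must act locally freely. For a four-dimensional internal
space, unimodularity then leaves nothing but TsT transformations.

In this paper we treat tri-vectors without an invariant frame. Theorem
\ref{thm:main} gives algebraic conditions under which the deformation maps
solutions to solutions, whatever the dimension of $\g$ and its isotropy. It
applies to invariant backgrounds with arbitrary fluxes and orbits of dimension up
to six, and to warped products with a seven-dimensional internal space. It
contains the pure tri-vector results of \cite{GM,BarGM} for free actions. Their
conclusions do not all survive isotropy: we give a counterexample to the
statement \cite{GM,MP} that unimodularity suffices in the SL(5) theory. We then
settle the question of \cite{MP} for all compact algebras, describe the solutions
of rank at most six, and find among them one that is intrinsically
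eleven-dimensional.

Section \ref{sec:exft} collects what we need from ExFT. Section \ref{sec:def}
states and proves the main theorem. Section \ref{sec:sol} concerns the solutions
of the algebraic conditions, section \ref{sec:ex} gives examples, and section
\ref{sec:disc} lists what remains open. The longer derivations are in appendices
\ref{app:K}--\ref{app:sol}.

\section{Exceptional Field Theory: \texorpdfstring{$E_{6(6)}$ and $E_{7(7)}$}{E6 and E7} groups}
\label{sec:exft}

We work locally. Split the coordinates as $(x^\mu,y^m)$, $m=1,\dots,d$, with
$d=6$ or $7$, so that the leaves $x=\text{const}$ are non-degenerate. Let $T$ be
their tangent bundle. The derivative $\partial_M$ of ExFT takes values in the
first summand of
\begin{equation}\label{Estar}
E^*=T^*\oplus\Lambda^2T\oplus\Lambda^5T\oplus(T\otimes\Lambda^7T),
\end{equation}
and the duality algebra is
$\mathfrak e_d=\Lambda^6T^*\oplus\Lambda^3T^*\oplus\mathfrak{gl}(d)\oplus
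\Lambda^3T\oplus\Lambda^6T$.
A tri-vector $\psi$ maps each summand of \eqref{Estar} to the next. On a one-form
$\xi$ and a bi-vector $b$ it acts by
\begin{equation}
\psi\cdot\xi=\iota_\xi\psi,\qquad \psi\cdot b=\psi\wedge b .
\end{equation}
Two tri-vectors commute when their wedge product vanishes. We normalize the
invariant form $(\ ,\ )$ on $\mathfrak e_d$ to be the trace over $T$ on
$\mathfrak{sl}(d)$. Young diagrams are denoted by their column lengths, as in
$[3,2]$.

We use the following two rewritings of the bosonic equations of
eleven-dimensional supergravity. In both, $\phi$ stands for all the fields.

\begin{itemize}
\item[(I)] For $d=6$, with no truncation, they are the Euler-Lagrange equations
of $\mathcal L_{\rm kin}+\mathcal L_{\rm top}-eV$ \cite{HS6}. The fields are the
external vielbein $e_\mu{}^a$ with determinant $e$, the generalized metric
$\M_{MN}$, and forms $A_\mu{}^M$, $B_{\mu\nu M}$. The term
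$\mathcal L_{\rm kin}$ is built from them by covariant algebraic operations,
$\partial_\mu$, the generalized Lie derivative $\mathbb L$, and the operator
$(\hat\dd B)^M=d^{MNK}\partial_NB_K$.\footnote{This includes the improvement term
of the Ricci scalar, in which $\mathcal F^M\partial_M$ may be replaced by
$\mathbb L_{\mathcal F}$ because the weight term drops out by antisymmetry.} The
variation of $\mathcal L_{\rm top}$ is an invariant algebraic expression in $A$,
the field strength $\mathcal F$ and its covariant derivative
$\mathcal D\mathcal F$, linear in $\delta A$ and $\delta B$.

\item[(II)] For $d=7$, take a warped product with an Einstein four-manifold
$\bar g(x)$, with four-form flux along the leaves and along the volume form of
$\bar g$. Then $A=B=0$, $\M=\M(y)$ and
$g_{\mu\nu}=e^{2\sigma(y)}\bar g_{\mu\nu}$. The equations follow from varying
$e(R[g]-V)$ with respect to $\sigma$ and $\M$ \cite{CSW,HS7}.
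\end{itemize}

For Lorentzian leaves one uses the timelike form of these rewritings, in which
$\M$ is indefinite \cite{HJ,Malek}. Our arguments do not involve the signature.

It will be useful to evaluate the potential with $\partial_M$ replaced by a more
general derivative $D_M$. Set $j_M=\M^{-1}D_M\M\in\mathfrak e_d$. In both
theories
\begin{equation}\label{V}
\begin{aligned}
V={}&\tfrac14\M^{MN}(j_M,j_N)-\tfrac12\M^{KL}(j_N)^M{}_K(j_M)^N{}_L
-e^{-1}D_Me\,D_N\M^{MN}\\
&-\M^{MN}\big(e^{-2}D_Me\,D_Ne+\tfrac14D_Mg^{\mu\nu}D_Ng_{\mu\nu}\big).
\end{aligned}
\end{equation}
We write $\U[\phi;D]=eV$ and $H^{MN}=e\M^{MN}$. For $w,w'\in E^*$ we put
$\langle w\odot w',H\rangle=H^{MN}w_Mw'_N$.

Let $\K\subset E^*\otimes\mathfrak e_d$ be the $E_{d(d)}$-module generated by the
tensors $\xi\otimes(v\otimes\xi)$ with $\xi\in T^*$, $v\in T$ and $\xi(v)=0$.
Its elements are the torsion-free connections of \cite{CSW,CEK}, although we use
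only this definition. For $\Gamma=\sum w\otimes a$ and $\zeta\in E^*$, define
$\Gamma(\zeta)=\sum w\odot(a\cdot\zeta)$. Appendix \ref{app:K} proves the
following.

\begin{lemma}\label{lem:K}
(a) The module $\K$ contains
\begin{itemize}
\item[(i)] $\dd y^m\otimes\gamma_m$, for $\gamma^p_{mn}$ symmetric and traceless;
\item[(ii)] $\sum_i\big(b_i\otimes A_i-\dd y^m\otimes(A_i\partial_m\wedge b_i)\big)$,
if all traces of $\sum_ib_i\otimes A_i\in\Lambda^2T\otimes T\otimes T^*$ vanish;
\item[(iii)] the component $[3,2]$ of $\Lambda^2T\otimes\Lambda^3T$.
\end{itemize}
(b) Shifting the derivative by $\Gamma\in\K$ changes neither $\mathbb L$ nor
$\hat\dd$.

\noindent (c) If $D=\zeta^i\otimes D_i$ with $\zeta^i\in E^*$, then for
$\Gamma\in\K$
\begin{equation}\label{dU}
\frac{\dd}{\dd s}\,\U[\phi;D+s\Gamma]\Big|_{s=0}=\langle\Gamma(\zeta^i),D_iH\rangle .
\end{equation}
\end{lemma}

\section{Tri-vector deformation}\label{sec:def}

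\subsection{The map and the conditions}

Suppose that $k_\alpha=k_\alpha^m(y)\partial_m$, and let $L_\alpha$ be the Lie
derivative along $k_\alpha$. We call $\phi$ \emph{invariant} if $L_\alpha\phi=0$.
This means that the metric and the potentials $C_3$, $C_6$ are invariant, with no
condition on a frame.

Coordinates of type (I) exist near any point where the orbits are non-null and of
constant dimension at most six. Indeed, choose five invariant functions $x^\mu$
with non-degenerate level sets. The lifts of $\partial_\mu$ orthogonal to the
leaves commute with the $k_\alpha$, and their flows carry coordinates $y^m$ from
one leaf to the others.

The deformation acts on every field in its own representation:
\begin{equation}\label{map}
\phi_t=e^{-t\Omega}\cdot\phi,\qquad t\in\RR .
\end{equation}
For Riemannian leaves $\phi_t$ always defines supergravity fields. For Lorentzian
leaves it does so wherever $\M_t$ has the usual parametrization.

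As an illustration, take $d=6$ and a block-diagonal metric $(G_{\mu\nu},G_{mn})$
with Riemannian leaves and no form fields. Put
$\Pi(\zeta,\zeta')=G(e^{t\Omega}\zeta,e^{t\Omega}\zeta')$, using the inner product
that $G$ induces on \eqref{Estar}. Let $\Pi^{mn}=\Pi(\dd y^m,\dd y^n)$ and
$Z=\det(\Pi^{mp}G_{pn})$. In terms of the eleven-dimensional metric $\hat g$, one
has $\M^{mn}=(\det\hat g_{pq})^{-1/3}\hat g^{mn}$ and
$g_{\mu\nu}=(\det\hat g_{pq})^{1/3}\hat g_{\mu\nu}$. Reading off the deformed
fields, with a choice of sign for $C$, gives
\begin{equation}\label{explicit}
\hat g_{\mu\nu}=Z^{1/9}G_{\mu\nu},\qquad
\hat g^{mn}=Z^{-1/9}\Pi^{mn},\qquad
\Pi^{mq}C_{qnp}=\Pi(\dd y^m,\partial_n\wedge\partial_p).
\end{equation}
The component of $\Pi$ on $T^*\otimes\Lambda^5T$ fixes the internal six-form
potential in the same way. If $\Omega$ lies along four directions, then
$Z=K^{-3}$ with $K^{-1}=1+t^2|\Omega|^2$, and \eqref{explicit} is the map of
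\cite{BDMOS}.

Let $e_\alpha$ be the basis of $\g$, let $\iota^\alpha$ be contraction with the
dual basis, and write $\ad_\alpha=\ad_{e_\alpha}$. From $\rho\in\Lambda^3\g$ we
form
\begin{equation}
r^\alpha=\iota^\alpha\rho,\qquad \rho_\alpha=\ad_\alpha\rho,\qquad
q^\alpha_\beta=\iota^\alpha\rho_\beta .
\end{equation}
On space-time $\rho$ becomes $\Omega$ and $\rho_\alpha$ becomes
$\Omega_\alpha=L_\alpha\Omega$; we keep the letters $r$ and $q$. The conditions are
\begin{align}
\rho^{\alpha\beta\gamma}f_{\beta\gamma}{}^\delta&=0,\tag{U}\label{cU}\\
\rho^{\alpha\sigma[\beta}\rho^{\gamma\delta|\tau|}f_{\sigma\tau}{}^{\epsilon]}&=0
\quad\Longleftrightarrow\quad \iota^\gamma r^\alpha\wedge\rho_\alpha=0,
\tag{Y}\label{cY}\\
\rho\wedge\rho_\alpha&=0.\tag{W}\label{cW}
\end{align}
Here \eqref{cU} is unimodularity in the form of \cite{MST,GM}, which is stronger
than the trace condition of \cite{BDMOS}. Given \eqref{cU}, equation \eqref{cY}
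is the generalized CYBE of \cite{BDMOS}. The version used in \cite{GM,MP} asks
that its left side be symmetric in $\alpha,\beta$. This is equivalent, because
the left side is antisymmetric in $\beta,\gamma$. Condition \eqref{cW} says that
the six-index dual structure constants of \cite{MST} vanish.

\begin{theorem}\label{thm:main}
Let $\rho$ satisfy \eqref{cU} and \eqref{cY}. Assume also that \eqref{cW} holds,
or that the orbits of $\g$ have dimension at most four. Let $\phi$ be an
invariant configuration of type {\rm(I)} or {\rm(II)}. Then $\phi_t$ solves the
field equations if and only if $\phi$ does.
\end{theorem}

Section \ref{sec:sol} shows that $\g$ may be replaced by the smallest subspace
containing $\rho$, and that \eqref{cW} is automatic when this has dimension at
most six. The proof uses the following identities, derived in appendix
\ref{app:id}.

\begin{lemma}\label{lem:id}
Under the hypotheses of Theorem \ref{thm:main}, on space-time,
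\begin{gather}
L_\alpha r^\alpha=0,\qquad L_\alpha q^\alpha_\beta=0,\qquad
\Omega_\alpha\wedge r^\alpha=0,\qquad q^\gamma_\alpha\wedge r^\alpha=0,\qquad
L_\alpha r^\beta\otimes q^\alpha_\beta=0,\label{id1}\\
\Omega\wedge\Omega_\alpha=0,\qquad
\Omega_\beta\wedge r^\alpha=\Omega\wedge q^\alpha_\beta,\qquad
\Omega_\alpha\wedge q^\alpha_\beta=0,\qquad
(\Omega_\alpha\wedge r^\beta)\otimes q^\alpha_\beta=0.\label{id2}
\end{gather}
\end{lemma}

The idea of the proof is that, up to a torsion-free connection, the deformation
only adds to $\partial_M$ a combination of the $L_\alpha$. As in the
ten-dimensional argument of \cite{BMP}, we work with the action in terms of the
generalized metric.

\subsection{The twisted derivative}

Let $\nabla$ be the Levi-Civita connection of the undeformed metric on one leaf,
used on all leaves. It is invariant. Choose $y^m$ so that its volume element is
$\dd^dy$. Its Christoffel symbols $\gamma^p_{mn}$ are then traceless. Define
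$S_\alpha\in\mathfrak{sl}(d)$ by $S_\alpha v=\nabla_vk_\alpha$. Then
\begin{equation}\label{S}
\nabla_{k_\alpha}=L_\alpha+S_\alpha,\qquad
L_\alpha S_\beta=f_{\alpha\beta}{}^\gamma S_\gamma,\qquad
\nabla_m\Omega=S_\alpha\partial_m\wedge r^\alpha .
\end{equation}
With $h_t(z)=(e^{tz}-1)/z$, introduce
\begin{equation}\label{Dt}
u^\alpha=h_t(\Omega)\cdot r^\alpha\in E^*,\qquad
D_t=\dd y^m\otimes\nabla_m+u^\alpha\otimes L_\alpha .
\end{equation}
By \eqref{id2}, $\Omega_\alpha$ commutes with $\Omega$. Hence
$L_\alpha F(\Omega)=F'(\Omega)\Omega_\alpha$ for any power series $F$, and
\eqref{id1} gives
\begin{equation}\label{divu}
L_\alpha u^\alpha=0 .
\end{equation}

Now commute $D_t$ with $\Omega$, which also acts on the $E^*$ index. We have
$\iota_{\dd y^m}\Omega\otimes\nabla_m=r^\alpha\otimes(L_\alpha+S_\alpha)$ and
$\dot u^\alpha=r^\alpha+\Omega\cdot u^\alpha$, where a dot denotes $\dd/\dd t$.
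Therefore
\begin{equation}\label{comm}
[\Omega,D_t]=\dot D_t+\Gamma_t,\qquad
\Gamma_t=\Gamma_0-u^\alpha\otimes\Omega_\alpha,\qquad
\Gamma_0=r^\alpha\otimes S_\alpha-\dd y^m\otimes\nabla_m\Omega .
\end{equation}

We claim that $\Gamma_t\in\K$. One trace of $r^\alpha\otimes S_\alpha$ vanishes
because $\tr S_\alpha=0$. The other is
$\rho^{\alpha\beta\gamma}\nabla_{k_\beta}k_\alpha\otimes k_\gamma$, which vanishes
by \eqref{cU}. So $\Gamma_0\in\K$ by Lemma \ref{lem:K}(a)(ii). Next, \eqref{cY}
places $r^\alpha\otimes\Omega_\alpha$ in the kernel of
$\Lambda^2T\otimes\Lambda^3T\to T\otimes\Lambda^4T$. This kernel is $[3,2]$, so
$r^\alpha\otimes\Omega_\alpha\in\K$ by Lemma \ref{lem:K}(a)(iii). Finally
$u^\alpha\otimes\Omega_\alpha=h_t(\Omega)\cdot(r^\alpha\otimes\Omega_\alpha)$, and
$\K$ is a module. This proves the claim.

Put $\widetilde D_t=e^{-t\Omega}D_te^{t\Omega}$. By \eqref{comm},
\begin{equation}\label{flow}
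\frac{\dd}{\dd t}\widetilde D_t=-e^{-t\Omega}\cdot\Gamma_t\in\K .
\end{equation}
Since $\widetilde D_0=\nabla$, it follows that $\widetilde D_t-\partial\in\K$.
Lemma \ref{lem:K}(b) and duality covariance now give, for arbitrary $X$, $X'$
and $B$,
\begin{equation}\label{first}
e^{t\Omega}\,\mathbb L_{e^{-t\Omega}X}\big(e^{-t\Omega}X'\big)=\mathbb L^{D_t}_XX',
\qquad
e^{t\Omega}\,\hat\dd\big(e^{-t\Omega}B\big)=\hat\dd^{D_t}B .
\end{equation}
The superscript means that $\partial$ is replaced by $D_t$.

\subsection{The potential}

The potential is not determined by torsion alone when there is isotropy, and it
needs a separate argument. Write $\simeq$ for equality up to a total derivative,
and let $\Ric=R_{mn}\dd y^m\odot\dd y^n$ be the Ricci tensor of $\nabla$.

\begin{proposition}\label{prop:pot}
For every configuration $\phi$, invariant or not,
\begin{equation}\label{pot}
\U[e^{-t\Omega}\phi;\partial]\simeq\U[\phi;D_t]-\langle\Ric,H\rangle .
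\end{equation}
\end{proposition}

\begin{proof}
First let $t=0$. Apply \eqref{dU} along the family $\partial+s\gamma$ and
integrate by parts:
\[
\frac{\dd}{\dd s}\U[\phi;\partial+s\gamma]\simeq
H^{mn}\big(\partial_p\gamma^p_{mn}-2s\,\gamma^p_{mq}\gamma^q_{np}\big).
\]
The integral over $0\le s\le1$ is $H^{mn}R_{mn}$, as required.

For general $t$, fix $\chi$ and put $\phi=e^{t\Omega}\chi$. We must show that the
right side of \eqref{pot} is independent of $t$. By covariance
$\U[\phi;D_t]=\U[\chi;\widetilde D_t]$. Using \eqref{flow} and \eqref{dU}, the
$t$-derivative of the right side is
\[
-\langle\Gamma_t(\dd y^p),\nabla_pH\rangle
-\langle\Gamma_t(u^\alpha),L_\alpha H\rangle
+\langle\Omega\cdot\Ric,H\rangle\simeq\langle\Delta,H\rangle ,
\]
where
\begin{equation}\label{Delta}
\Delta=\nabla_p\big(\Gamma_t(\dd y^p)\big)+L_\alpha\big(\Gamma_t(u^\alpha)\big)
+\Omega\cdot\Ric .
\end{equation}
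Here $p$ is treated as a vector index. Appendix \ref{app:Delta} shows that
$\Delta=0$.
\end{proof}

\subsection{The field equations}

Let $\phi$ be invariant and let $\delta\phi$ be any variation of compact support.
We show that the variation of the action at $\phi_t$ along
$e^{-t\Omega}\delta\phi$ equals its variation at $\phi$ along $\delta\phi$. This
proves Theorem \ref{thm:main}.

By \eqref{divu}, for any invariant $X$ and any $\delta X$,
\begin{equation}\label{key}
D_tX=\nabla X,\qquad
\delta(D_tX)=\nabla\delta X+L_\alpha(u^\alpha\otimes\delta X).
\end{equation}
In the variation of \eqref{pot}, the last term of \eqref{key} is contracted with
coefficients built from $\phi$ and $\nabla\phi$. These are invariant, so the term
has the form $L_\alpha Y^\alpha=\partial_m(k_\alpha^mY^\alpha)$ and drops out.
The variation of the potential is thus independent of $t$. This settles case
(II), because $eR[g]$ is not affected by the deformation.

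In case (I), consider a local expression $X[\phi]$ and set
$X_t=e^{t\Omega}X[e^{-t\Omega}\phi]$. Call $X$ \emph{adapted} if, at the
invariant configuration $\phi$,
\[
L_\alpha X=0,\qquad X_t=X,\qquad \delta X_t=\delta X+L_\alpha Y^\alpha ,
\]
with $Y^\alpha$ local and linear in $\delta\phi$. The fields themselves are
adapted. Covariant algebraic operations preserve this property, since $L_\alpha$
passes through invariant factors. So does $\partial_\mu$, since $k_\alpha$ is
independent of $x$. So do $\mathbb L$ and $\hat\dd$, by \eqref{first} and
\eqref{key} and because $L_\alpha$ is a derivation of both operations.

Hence $\mathcal L_{\rm kin}$ is adapted, and its variation changes only by a
total derivative. Also $\mathcal F$ and $\mathcal D\mathcal F$ are adapted, so
their values at $\phi_t$ are the $e^{-t\Omega}$-images of their values at $\phi$.
The variation of $\mathcal L_{\rm top}$ is therefore unchanged. This completes
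the proof. \qed

\section{Solutions of the generalized CYBE}\label{sec:sol}

The \emph{support} of $\rho$ is the smallest subspace of $\g$ whose third
exterior power contains $\rho$. Its dimension is the \emph{rank} of $\rho$. We
call $\rho$ abelian if its support is abelian; the deformation is then an
ordinary toroidal U-duality. The three results below are proved in appendix
\ref{app:sol}.

\begin{lemma}\label{lem:supp}
The support of a solution of \eqref{cY} is a subalgebra.
\end{lemma}

\begin{theorem}\label{thm:compact}
On the Lie algebra of a compact group, every real solution of \eqref{cU} and
\eqref{cY} is abelian.
\end{theorem}

The classical obstruction for bi-vectors \cite{Lich} therefore extends to
unimodular tri-vectors. The larger algebras proposed in \cite{MP} give nothing
non-abelian, and neither do the isometries of $S^7$ or of any other compact
internal space. This does not affect the non-unimodular solutions of \eqref{cY}
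found in \cite{MP}.

\begin{proposition}\label{prop:six}
Let $\rho$ have rank at most six, and let $\g$ be its support. Then \eqref{cU}
and \eqref{cY} hold if and only if one of the following is true.
\begin{itemize}
\item[(a)] The algebra $\g$ is abelian.
\item[(b)] $\rho=z\wedge r$ has rank five, $z$ is central,
$r^{\alpha\beta}[e_\alpha,e_\beta]=0$, and $r$ solves the CYBE on $\g/\RR z$.
\item[(c)] There is a basis $a_i,b_i$, $i=1,2,3$, in which
\begin{equation}\label{tangent}
\rho=a_1\wedge b_2\wedge b_3+a_2\wedge b_3\wedge b_1+a_3\wedge b_1\wedge b_2 ,
\end{equation}
the $b_i$ span an abelian ideal $\mathfrak b$, and, with
$\theta_i=\tr(\ad_{a_i}|_{\mathfrak b})$,
\begin{equation}\label{tangent2}
[a_i,b_j]=[a_j,b_i],\qquad
[a_i,a_j]\equiv\theta_ja_i-\theta_ia_j\pmod{\mathfrak b}.
\end{equation}
\end{itemize}
In all three cases \eqref{cW} holds.
\end{proposition}

Case (b) is the uplift of a unimodular Yang-Baxter deformation along $z$. A free
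action on a six-manifold has $\dim\g\le6$, so Proposition \ref{prop:six} lists
every pure tri-vector to which the flux argument of \cite{GM} applies. All of
them satisfy the hypotheses of Theorem \ref{thm:main}.

\section{Examples}\label{sec:ex}

\subsection{Unimodularity is not sufficient}

Let the Euclidean algebra act on $\RR^4\subset\RR^{1,10}$, and take
\begin{equation}
\rho\propto\epsilon^{abcd}M_{ab}\wedge P_c\wedge P_d,\qquad
\Omega=\tfrac1{3!}\,\epsilon^{abcd}y_a\,\partial_b\wedge\partial_c\wedge\partial_d .
\end{equation}
This linear tri-vector is familiar from generalized U-duality \cite{BZ}, where it
plays a different role. Condition \eqref{cU} holds because $[P_c,P_d]=0$ and
$\epsilon^{abcd}[M_{ab},P_c]=0$. The one-form $\star_4\Omega$ is closed, so on
space-time both the trace of the $Q$-flux and the $R$-flux of \cite{BDMOS}
vanish.

With $r=|y|$ and $K=(1+t^2r^2)^{-1}$, the map \eqref{explicit} gives
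\begin{equation}
\dd s^2=K^{-1/3}\big(\dd s^2_{1,6}+\dd r^2\big)+K^{2/3}r^2\,\dd s^2(S^3),\qquad
C=tKr^4\operatorname{vol}(S^3).
\end{equation}
Thus $F=2tK^2r^3(2+t^2r^2)\,\dd r\wedge\operatorname{vol}(S^3)$. The two blocks of
the metric have volume factors $K^{5/6}r^3$ and $K^{-7/6}$, so
\begin{equation}
\ast F=\pm2t\,(2+t^2r^2)\operatorname{vol}(\RR^{1,6}).
\end{equation}
This is not closed, while $F\wedge F=0$. The background is not a solution for any
$t\ne0$.

What fails is \eqref{cY}. Rotations preserve $\rho$, and
$\ad_{P_a}\rho\propto\iota_a(P_1\wedge P_2\wedge P_3\wedge P_4)$. When the free
index $\gamma$ in \eqref{cY} labels $P_d$, the left side is proportional to
\[
\epsilon^{abcd}M_{bc}\wedge\iota_a(P_1\wedge P_2\wedge P_3\wedge P_4).
\]
This is non-zero in $\Lambda^4\g$, although its image on $\RR^4$ vanishes. So the
generalized CYBE is an independent condition already in the SL(5) theory, and
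vanishing of the space-time $R$-flux cannot replace it.

\subsection{A deformation of \texorpdfstring{$AdS_7\times S^4$}{AdS7xS4} with isotropy}

Let $P_1,\dots,P_4$ be spatial translations of the Poincar\'e patch, let
$J=\lambda M_{12}+\mu M_{34}$ with $\lambda\mu\neq0$, and let $z_1,z_2$ generate
a maximal torus of $SO(5)$. Put
\begin{equation}
\rho=z_1\wedge P_1\wedge P_2+z_2\wedge P_3\wedge P_4+z_1\wedge z_2\wedge J .
\end{equation}
Each $r^\alpha$ is a sum of wedge products of commuting generators, which gives
\eqref{cU}. The only non-zero $\rho_\alpha$ are $z_1\wedge z_2\wedge[P_i,J]$, and
the corresponding $r^\alpha$ is proportional to $z_1\wedge[P_i,J]$ or
$z_2\wedge[P_i,J]$. This gives \eqref{cY} and \eqref{cW}. The usual potentials
$C_3$ and $C_6$ are invariant, so Theorem \ref{thm:main} applies.

Here a seven-dimensional algebra acts on six-dimensional orbits
$\RR^4\times T^2$, and the flux has external legs. Neither \cite{GM} nor
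\cite{BarGM} covers this situation. It also provides a check on the theorem. The
first two terms of $\rho$ generate a toroidal U-duality that preserves $z_1$,
$z_2$ and $J$. The last term commutes with them in $\mathfrak e_6$ and generates
a TsT transformation of the result.

\subsection{An intrinsically eleven-dimensional deformation}

Take $\rho$ as in \eqref{tangent}, on the algebra whose non-zero brackets are
\begin{equation}\label{alg}
[a_1,b_1]=b_1,\qquad [a_1,b_2]=[a_2,b_1]=b_3,\qquad
[a_1,a_2]=-a_2,\qquad [a_1,a_3]=-a_3 .
\end{equation}
This is a Lie algebra, since $\ad_{a_1}$ is a derivation of the two-step
nilpotent algebra spanned by the other five generators. It obeys
\eqref{tangent2} with $\theta=(1,0,0)$. Omitting wedge signs, we find
\begin{equation}\label{orbit}
\ad_{a_1}\rho=a_3b_1b_3,\quad
\ad_{a_2}\rho=(a_2-a_3)b_2b_3,\quad
\ad_{a_3}\rho=a_3b_2b_3,\quad
\ad_{b_1}\rho=-b_1b_2b_3 ,
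\end{equation}
and $b_2,b_3$ annihilate $\rho$. The stabilizer of $\rho$ is therefore
two-dimensional.

Call a sum $\rho=\rho^{(1)}+\dots+\rho^{(n)}$ in $\Lambda^3\g$ a \emph{chain} if
each term is non-zero and of type (a) or (b), and its support annihilates the sum
of the preceding terms. The last requirement says that each step uses symmetries
left by the earlier ones, as for the almost abelian bi-vectors of \cite{vT}.

\begin{proposition}
The tri-vector \eqref{tangent} on the algebra \eqref{alg} is not a chain.
\end{proposition}

\begin{proof}
An element of the support of $\rho^{(n)}$ that annihilates $\rho^{(n)}$ also
annihilates $\rho$. It suffices to find three independent such elements. This is
clear in type (a).

In type (b), the four-dimensional quotient by $z$ has the closed non-degenerate
two-form $\omega=r^{-1}$, and it is a unimodular Lie algebra \cite{BW}. Poincar\'e
duality and the vanishing Euler characteristic give $2-2\beta_1+\beta_2=0$ for
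its Betti numbers. Since $\omega^2$ is not exact, $\beta_2\ge1$, and so
$\beta_1\ge2$. Each closed one-form $\iota_x\omega$ gives an element $x$ that
preserves $\omega$, and hence $z\wedge r$. Together with $z$ this makes at least
three.
\end{proof}

There are vacuum solutions on which this deformation acts. Let $h$ be any
right-invariant Riemannian metric on the group $G$ of \eqref{alg}. The group is
solvable and not unimodular, so $h$ has constant scalar curvature $R_h<0$
\cite{Milnor}. On $G\times\RR^4$, take the product metric and second fundamental
form equal to $\kappa$ times the metric, with $90\kappa^2=-R_h$. These data
satisfy the vacuum constraints. The evolution equations are ordinary differential
equations, and they give a Ricci-flat metric
\begin{equation}
\dd s^2=-\dd\tau^2+s(\tau)^2\,\dd s^2(\RR^4)+h(\tau)
\end{equation}
on an interval of $\tau$. Its Killing vectors include the left-invariant vector
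fields.

In the right-invariant frame $\Omega$ has components $\mathrm{Ad}_g\rho$. The four
tri-vectors in \eqref{orbit} span an invariant subspace, so
\begin{equation}
\Omega=\rho+y^1a_3b_1b_3+(y^2a_2+y^3a_3+y^4b_1)\,b_2b_3 ,
\end{equation}
where $y^1,\dots,y^4$ are four of the local coordinates on $G$. By Theorem
\ref{thm:main}, the deformation \eqref{explicit} is a solution for every $t$. It
carries flux: at $\tau=0$ one has
$\iota_{\partial_\tau}F=6\kappa t\,\Omega^\flat+O(t^2)$.

\section{Discussion}\label{sec:disc}

For the four-dimensional internal spaces of \cite{BDMOS}, we have shown that
\eqref{cU} and \eqref{cY} are sufficient for any isotropy, and that \eqref{cY}
cannot be dropped. The same two equations suffice whenever $\rho$ has rank at
most six. With \eqref{cW} added, the rank is unrestricted. Case (II) includes the
$E_{7(7)}$ deformations along $AdS_7$ anticipated in \cite{BDMOS}. The example
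\eqref{alg} answers the question about intrinsically eleven-dimensional
deformations within the unimodular class, in the sense that it is not a chain.

Several limitations remain. Our conditions are sufficient, and we do not claim
that they are necessary; the non-unimodular solutions of \cite{BGM} show that
special backgrounds allow more. Condition \eqref{cW} does not follow from the
other two in high rank. To see this, take a solution of type (b) that is not
$\ad$-invariant and add a tri-vector supported on a new three-dimensional central
summand. We do not know whether \eqref{cW} can be dropped from the theorem for
orbits of dimension five to seven.

We have also not included the six-vectors of \cite{MST,GM}. Finally, the
untruncated $E_{7(7)}$ theory contains a constrained two-form related to the dual
graviton, and \eqref{map} does not preserve its constraint. This is why case (II)
is limited to warped products.

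\appendix

\section{Torsion-free connections}\label{app:K}

We prove Lemma \ref{lem:K}.

\paragraph{Part (a).}
The tensors in (i) form an irreducible $SL(d)$-module that contains
$\xi\otimes(v\otimes\xi)$.

For (ii), the traceless part of $\Lambda^2T\otimes T\otimes T^*$ is spanned by
tensors $b\otimes v\otimes\xi$ with $\iota_\xi b=0$ and $\xi(v)=0$. Indeed, their
span is a submodule containing both highest weight vectors. Choose $n$ with
$\xi(n)=1$ and put $\psi=n\wedge b$. Then $\psi\cdot\xi=b$ and
$[\psi,v\otimes\xi]=-v\wedge b$, so
\[
\psi\cdot\big(\xi\otimes(v\otimes\xi)\big)=b\otimes(v\otimes\xi)-\xi\otimes(v\wedge b)\in\K .
\]

For (iii), take $v_1,v_2,v_3\in\ker\xi$. By (ii),
$(v_1\wedge v_2)\otimes(v_1\otimes\xi)\in\K$. Acting with $n\wedge v_2\wedge v_3$
gives $-(v_1\wedge v_2)\otimes(v_1\wedge v_2\wedge v_3)$, which generates $[3,2]$.

\paragraph{Part (b).}
In terms of $GL(d)$ tensors, $\mathbb L$ and $\hat\dd$ consist of Lie and exterior
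derivatives. They do not change under a shift by a symmetric traceless
connection. Their change is linear and $E_{d(d)}$-equivariant in $\Gamma$, so it
vanishes on all of $\K$.

\paragraph{Part (c).}
By linearity it is enough to take $\Gamma=w\otimes a$ in the orbit of
$\xi\otimes(v\otimes\xi)$. For such a pair,
\begin{equation}\label{hw}
a\cdot w=0,\qquad a\cdot(c\cdot w)=(a,c)\,w\quad\text{for all }c\in\mathfrak e_d .
\end{equation}
To check the second identity, take $w=\xi$ and $a=v\otimes\xi$. For
$c\in\mathfrak{sl}(d)$ both sides equal $\xi(cv)\xi$. For the $\mathfrak{gl}(1)$
generator and for forms both sides vanish. For a polyvector the left side is
proportional to $v\wedge\iota_\xi\iota_\xi c=0$, and $(a,c)=0$.

Let $a^\dagger=\M^{-1}a^{T}\M$ and $\bar w=\M^{-1}w$. Then $j_M^\dagger=j_M$, and
\eqref{hw} gives $a^\dagger\bar w=0$ and $a^\dagger j_M\bar w=(a,j_M)\bar w$. The
shift changes $j_M$ by $-w_M(a+a^\dagger)$ and does not act on $g_{\mu\nu}$. The
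first three terms of \eqref{V} therefore vary by
\[
-\bar w^M(a,j_M),\qquad
\big[(a+a^\dagger)j_M\bar w\big]^M,\qquad
-e^{-1}D_Me\,(a\bar w)^M .
\]
The term containing $a^\dagger$ cancels the first one. Since
$(j_M\bar w)^K=-w_LD_M\M^{KL}$, the total is
\[
\delta(eV)=-a^M{}_K\,w_L\,D_M(e\M^{KL}).
\]
This is \eqref{dU}, because $(a\cdot\zeta)_K=-\zeta_Ma^M{}_K$.

\section{Algebraic identities}\label{app:id}

We prove Lemma \ref{lem:id} by working in $\Lambda\g$, where $L_\alpha$ becomes
$\ad_\alpha$.

Condition \eqref{cU} is linear and $\ad$-invariant, so each $\rho_\beta$ satisfies
it too. We have
$\ad_\alpha r^\alpha=\rho^{\alpha\beta\gamma}[e_\alpha,e_\beta]\wedge e_\gamma=0$,
and likewise $\ad_\alpha q^\alpha_\beta=0$. By \eqref{cY},
\begin{equation}\label{Ar}
(A\cdot r^\alpha)\wedge\rho_\alpha
=Ae_\gamma\wedge\iota^\gamma r^\alpha\wedge\rho_\alpha=0
\qquad\text{for every }A\in\mathfrak{gl}(\g).
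\end{equation}
Taking $A=1$ gives $r^\alpha\wedge\rho_\alpha=0$. Applying $\iota^\gamma$ and
using \eqref{cY} again gives $r^\alpha\wedge q^\gamma_\alpha=0$.

Put $\Phi^{\alpha\beta|\gamma\delta\epsilon}
=\rho^{\sigma\alpha\beta}(\rho_\sigma)^{\gamma\delta\epsilon}$. Then \eqref{cY}
reads
\[
\Phi^{\beta\alpha|\gamma\delta\epsilon}-\Phi^{\beta\gamma|\alpha\delta\epsilon}
+\Phi^{\beta\delta|\alpha\gamma\epsilon}-\Phi^{\beta\epsilon|\alpha\gamma\delta}=0 .
\]
Contract with $f_{\gamma\alpha}{}^\tau$. The last two terms vanish by \eqref{cU}
for $\rho_\sigma$, and the first two are equal. Hence
\begin{equation}\label{fPhi}
f_{\gamma\alpha}{}^\tau\,\Phi^{\alpha\beta|\gamma\delta\epsilon}=0 .
\end{equation}
Antisymmetrizing in $\tau,\beta$ gives
$\ad_\gamma r^\sigma\otimes q^\gamma_\sigma=0$. This completes \eqref{id1}.

If the orbits have dimension at most four, \eqref{id2} is trivial, because every
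term contains a five- or six-vector tangent to them. Otherwise assume \eqref{cW},
which is the first identity. Applying $\iota^\alpha$ to $\rho\wedge\rho_\beta=0$
gives the second,
\begin{equation}\label{swap}
\rho_\beta\wedge r^\alpha=\rho\wedge q^\alpha_\beta .
\end{equation}
On tri-vectors, the bracket
\[
\{\psi,\chi\}=\iota^\alpha\psi\wedge\ad_\alpha\chi
=\iota^\alpha\psi\wedge\iota^\gamma\chi\wedge[e_\alpha,e_\gamma]
\]
is antisymmetric. Applying $\ad_\alpha$ to \eqref{swap} and summing over $\alpha$
gives $\{\rho,\rho_\beta\}=\{\rho_\beta,\rho\}$. Both sides therefore vanish, which
is the third identity, $\rho_\alpha\wedge q^\alpha_\beta=0$.

For the last one, use
\begin{equation}\label{q}
q^\alpha_\beta=\ad_\beta r^\alpha+f_{\beta\gamma}{}^\alpha r^\gamma .
\end{equation}
Together with \eqref{swap} this gives
\[
(\rho_\alpha\wedge r^\beta)\otimes q^\alpha_\beta
=(\rho\wedge q^\beta_\alpha)\otimes\ad_\beta r^\alpha
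-\big(\rho_\alpha\wedge(q^\alpha_\gamma-\ad_\gamma r^\alpha)\big)\otimes r^\gamma .
\]
The first term vanishes by the last identity of \eqref{id1}. The second vanishes
by the third identity of \eqref{id2} and by \eqref{Ar}.

\section{Vanishing of \texorpdfstring{$\Delta$}{Delta}}\label{app:Delta}

Insert \eqref{comm} into \eqref{Delta}, and write $\Delta=\Delta_0+\Delta_1$ with
\begin{align}
\Delta_0&=\nabla_p\big(\Gamma_0(\dd y^p)\big)+\Omega\cdot\Ric,\\
\Delta_1&=-\nabla_p\big(k^p_\alpha\,u^\beta\odot q^\alpha_\beta\big)
+L_\alpha\big(\Gamma_0(u^\alpha)\big)
-L_\alpha\big(u^\beta\odot\Omega_\beta\cdot u^\alpha\big).\label{D1}
\end{align}

\paragraph{The term $\Delta_0$.}
We have $S_\beta\cdot\dd y^p=-\nabla_mk^p_\beta\,\dd y^m$ and
$\iota_{\dd y^p}\Omega=k^p_\beta r^\beta$. Hence
\[
\Gamma_0(\dd y^p)=-\dd y^m\odot
\big(2\nabla_mk^p_\beta\,r^\beta+k^p_\beta\nabla_mr^\beta\big).
\]
Since $\nabla_pk^p_\beta=0$ and $\nabla_p\nabla_mk^p_\beta=R_{mn}k^n_\beta$, its
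divergence is
\begin{equation}\label{div0}
-\dd y^m\odot\big(2R_{mn}k^n_\beta r^\beta+2\nabla_mk^p_\beta\nabla_pr^\beta
+k^p_\beta\nabla_p\nabla_mr^\beta\big).
\end{equation}
The first term cancels $\Omega\cdot\Ric=2R_{mn}k^n_\beta\,\dd y^m\odot r^\beta$.
For the others, use $\nabla_mr^\beta=\rho^{\beta\gamma\delta}S_\gamma\partial_m\wedge k_\delta$
and $\nabla_{k_\beta}S_\gamma=f_{\beta\gamma}{}^\epsilon S_\epsilon+[S_\beta,S_\gamma]$.
All terms with $f$ vanish by \eqref{cU}, including
$\rho^{\beta\gamma\delta}\nabla_{k_\beta}k_\delta$. This leaves
\[
2\nabla_mk^p_\beta\nabla_pr^\beta
=-\rho^{\beta\gamma\delta}[S_\beta,S_\gamma]\partial_m\wedge k_\delta,\qquad
k^p_\beta\nabla_p\nabla_mr^\beta
=\rho^{\beta\gamma\delta}[S_\beta,S_\gamma]\partial_m\wedge k_\delta .
\]
These cancel, so $\Delta_0=0$.

\paragraph{The term $\Delta_1$.}
Condition \eqref{cU} for $\rho_\beta$ gives $\nabla_{k_\alpha}q^\alpha_\beta=0$.
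By \eqref{S}, the first term of \eqref{D1} is then
\begin{equation}\label{t1}
-(L_\alpha u^\beta+S_\alpha\cdot u^\beta)\odot q^\alpha_\beta .
\end{equation}
By \eqref{S} and \eqref{q},
$L_\alpha(r^\beta\otimes S_\beta)=q^\beta_\alpha\otimes S_\beta$. With
\eqref{divu}, the second term of \eqref{D1} is
\begin{equation}\label{t2}
q^\beta_\alpha\odot S_\beta\cdot u^\alpha
-\dd y^m\odot(\nabla_m\Omega_\alpha)\cdot u^\alpha .
\end{equation}
By \eqref{id2}, $\Omega_\beta\cdot u^\alpha=(e^{t\Omega}-1)q^\alpha_\beta$. This is
annihilated by $L_\alpha$ (summed over $\alpha$), because
$L_\alpha q^\alpha_\beta=0$ and $\Omega_\alpha\wedge q^\alpha_\beta=0$. The third
term of \eqref{D1} is therefore
\begin{equation}\label{t3}
-L_\alpha u^\beta\odot(e^{t\Omega}-1)q^\alpha_\beta .
\end{equation}
In the sum of \eqref{t1}--\eqref{t3} the terms with $S$ cancel, and
\begin{equation}\label{last}
\Delta_1=-L_\alpha u^\beta\odot e^{t\Omega}q^\alpha_\beta
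-\dd y^m\odot(\nabla_m\Omega_\alpha)\cdot u^\alpha .
\end{equation}

Now
$L_\alpha u^\beta=h_t(\Omega)L_\alpha r^\beta+h_t'(\Omega)(\Omega_\alpha\wedge r^\beta)$.
The first term of \eqref{last} thus vanishes by the last identities of
\eqref{id1} and \eqref{id2}.

In the second term, expand $u^\alpha=tr^\alpha+\frac12t^2\Omega\cdot r^\alpha+\cdots$.
The leading contribution is
\[
(\nabla_m\Omega_\alpha)\wedge r^\alpha
=S_\gamma\partial_m\wedge q^\gamma_\alpha\wedge r^\alpha=0 .
\]
For $d=6$ there are no further contributions, by \eqref{Estar}. For $d=7$ there is
exactly one, and it lies in $T\otimes\Lambda^7T=[7,1]$. Differentiating
$[\Omega_\alpha,\Omega]=0$, we can write it as
\[
(\nabla_m\Omega_\alpha)\cdot(\Omega\cdot r^\alpha)
=[\nabla_m\Omega_\alpha,\Omega]\cdot r^\alpha
=[\nabla_m\Omega,\Omega_\alpha]\cdot r^\alpha .
\]
For fixed $m$ this is an equivariant linear function of
$\nabla_m\Omega\otimes(r^\alpha\otimes\Omega_\alpha)\in[3]\otimes[3,2]$. No diagram
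in that product has a column longer than six, so it vanishes. Hence $\Delta_1=0$.

\section{Solving the algebraic conditions}\label{app:sol}

Define
\[
\sT^{\alpha\beta|\gamma\delta|\epsilon}
=\rho^{\alpha\beta\sigma}\rho^{\gamma\delta\tau}f_{\sigma\tau}{}^\epsilon .
\]
It is antisymmetric within each pair of indices and under exchange of the two
pairs. It vanishes exactly when $\rho$ is abelian. Equation \eqref{cY} says that
its antisymmetrization over the last four indices is zero. For $\xi\in\g^*$ we
write $r_\xi=\iota_\xi\rho$.

\paragraph{Proof of Lemma \ref{lem:supp}.}
Let $\eta\in\g^*$ annihilate the support, and put
$N^{\alpha\beta|\gamma\delta}=\sT^{\alpha\beta|\gamma\delta|\epsilon}\eta_\epsilon$.
Contracting \eqref{cY} with $\eta$ gives $N^{\alpha[\beta|\gamma\delta]}=0$. As for
the Riemann tensor, this makes $N$ symmetric under exchange of the pairs. So
$N=0$, and $\eta$ annihilates all brackets of elements of the support. \qed

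\paragraph{Proof of Theorem \ref{thm:compact}.}
Use an orthonormal basis for an invariant positive inner product, so that $f$ is
totally antisymmetric. In \eqref{fPhi}, substitute
\[
(\rho_\sigma)^{\gamma\delta\epsilon}
=f_{\sigma\lambda\gamma}\rho^{\lambda\delta\epsilon}
+f_{\sigma\lambda\delta}\rho^{\gamma\lambda\epsilon}
+f_{\sigma\lambda\epsilon}\rho^{\gamma\delta\lambda}
\]
and contract $\beta$ with $\delta$. The first term contains
\[
\rho^{\sigma\alpha\beta}[[e_\sigma,e_\lambda],e_\alpha]
=\tfrac12\rho^{\sigma\alpha\beta}[[e_\sigma,e_\alpha],e_\lambda]=0 ,
\]
by the Jacobi identity and \eqref{cU}. The second contains
$\rho^{\sigma\alpha\beta}f_{\sigma\lambda\beta}=0$. Regarding $f_\tau$ and
$r^\beta$ as antisymmetric matrices, the third term gives
\begin{equation}\label{trace}
\sum_\beta\tr\big(f_\tau r^\beta f_\epsilon r^\beta\big)=0
\qquad\text{for all }\tau,\epsilon .
\end{equation}
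Let $(i\,5)$ exchange the $i$-th and fifth indices of a tensor. Up to sign,
$\langle\sT,(4\,5)\sT\rangle$ is the contraction of \eqref{trace} with
$\rho^{\alpha\gamma\tau}\rho^{\alpha\gamma\epsilon}$, so it vanishes. The
symmetries of $\sT$ permute its first four indices transitively. Hence
\[
\langle\sT,\mathsf J\,\sT\rangle=0,\qquad \mathsf J=\sum_{i=1}^4(i\,5).
\]

In its first four indices $\sT$ lies in $\Lambda^2(\Lambda^2\g)=[3,1]$. It
therefore splits into orthogonal components of types $[4,1]$, $[3,2]$ and
$[3,1,1]$. The Jucys-Murphy element $\mathsf J$ acts on each by the content of the
added box \cite{OV}, that is, by $-3$, $0$ and $2$ respectively. By \eqref{cY} and
the symmetries of $\sT$, every antisymmetrization over four indices vanishes, so
the $[4,1]$ component is zero. Thus
$2\|\sT_{[3,1,1]}\|^2=\langle\sT,\mathsf J\,\sT\rangle=0$, and $\sT$ is of pure
type $[3,2]$.

The diagram $[3,2]$ does not occur in $S^2\g\otimes\Lambda^3\g$. So
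$\xi_\alpha\xi_\gamma\sT^{\alpha\beta|\gamma\delta|\epsilon}$ vanishes when
antisymmetrized in $\beta,\delta,\epsilon$. This is the CYBE for $r_\xi$.

On a compact algebra a solution of the CYBE has abelian support \cite{Lich}. We
recall the reason. The support is a compact subalgebra
$\mathfrak s\oplus\mathfrak z$, with $\mathfrak s$ semisimple and $\mathfrak z$
central, carrying a non-degenerate two-cocycle. Any such cocycle is
$\langle x_0,[\cdot,\cdot]\rangle$ with $x_0\in\mathfrak s$, plus a form on
$\mathfrak z$. It is degenerate on the centralizer of $x_0$ in $\mathfrak s$,
so $\mathfrak s=0$.

Consequently $\xi_\alpha\xi_\gamma\sT^{\alpha\beta|\gamma\delta|\epsilon}=0$ for
all $\xi$. Then $\sT$ is totally antisymmetric in its first four indices. It is
also odd under exchange of the pairs, which is an even permutation. Hence
$\sT=0$. \qed

\paragraph{Proof of Proposition \ref{prop:six}.}
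Let $\partial$ now denote the boundary operator on $\Lambda\g$, defined by
$\partial(x\wedge X)=\ad_xX-x\wedge\partial X$. Condition \eqref{cU} is
$\partial r_\xi=0$ for all $\xi$, and it implies $\partial\rho=0$. Since
\[
\partial(x\wedge y\wedge\rho)=[x,y]\wedge\rho+y\wedge\ad_x\rho-x\wedge\ad_y\rho
+x\wedge y\wedge\partial\rho ,
\]
equation \eqref{cY} is then equivalent to $\partial(r_\xi\wedge\rho)=0$ for all
$\xi$.

We use the classical normal forms of a non-zero tri-vector of rank at most six
\cite{Bryant}. It is decomposable; or $z\wedge r$ with $r$ of rank four; or
\eqref{tangent}; or, after complexification,
$a_1\wedge a_2\wedge a_3+b_1\wedge b_2\wedge b_3$.

A decomposable $\rho$ obeys \eqref{cU} exactly when it is abelian. For
$z\wedge r$, the $r_\xi$ are spanned by $r$ and the $z\wedge x$. So \eqref{cU} says
that $z$ is central and $\partial r=0$. Equation \eqref{cY} becomes
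$z\wedge\partial(r\wedge r)=0$, which is the CYBE modulo $z$. This is case (b).

In the two remaining cases, let $\mathfrak a$ and $\mathfrak b$ be the spans of the
$a_i$ and the $b_i$, and put $\nu=b_1\wedge b_2\wedge b_3$. Then \eqref{cU} makes
$\mathfrak b$ abelian, and the span of the $r_\xi\wedge\rho$ contains
$\Lambda^2\mathfrak a\wedge\nu$. So \eqref{cY} requires
\begin{equation}\label{aa}
0=\partial(a\wedge a'\wedge\nu)
=[a,a']\wedge\nu+a'\wedge\ad_a\nu-a\wedge\ad_{a'}\nu,\qquad a,a'\in\mathfrak a .
\end{equation}
Let $N_ja$ be the $\mathfrak a$-component of $[a,b_j]$. The part of \eqref{aa} in
$\Lambda^2\mathfrak a\otimes\Lambda^2\mathfrak b$ says that $N_j$ acts as zero on
$\Lambda^2\mathfrak a$. As $\dim\mathfrak a=3$, this forces $N_j=0$. Thus
$\mathfrak b$ is an ideal.

For $a_1\wedge a_2\wedge a_3+b_1\wedge b_2\wedge b_3$ the same argument makes
$\mathfrak a$ an abelian ideal, and $\g$ is abelian.

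For \eqref{tangent}, the $r_\xi$ are spanned by $b_i\wedge b_j$ and
$a_i\wedge b_j-a_j\wedge b_i$. The rest of \eqref{cU} is therefore the first
equation of \eqref{tangent2}. The $r_\xi\wedge\rho$ span exactly
$\Lambda^2\mathfrak a\wedge\nu$, and the rest of \eqref{aa} is the second equation
of \eqref{tangent2}. These steps are reversible, which gives case (c).

Finally, \eqref{cW} is trivial in case (a), and it holds in case (b) because
$\dim\g=5$. In case (c), both $\rho$ and $\rho_\alpha$ lie in
$\g\wedge\Lambda^2\mathfrak b$, and $\Lambda^4\mathfrak b=0$. \qed

\begin{thebibliography}{99}\small

\bibitem{LM} O.~Lunin and J.~Maldacena, ``Deforming field theories with
$U(1)\times U(1)$ global symmetry and their gravity duals,''
arXiv:hep-th/0502086.

\bibitem{BW} R.~Borsato and L.~Wulff, ``Target space supergeometry of $\eta$ and
$\lambda$-deformed strings,'' arXiv:1608.03570.

\bibitem{BM} I.~Bakhmatov and E.~T.~Musaev, ``Classical Yang-Baxter equation from
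$\beta$-supergravity,'' arXiv:1811.09056.

\bibitem{BDMOS} I.~Bakhmatov, N.~S.~Deger, E.~T.~Musaev, E.~\'O~Colg\'ain and
M.~M.~Sheikh-Jabbari, ``Tri-vector deformations in $d=11$ supergravity,''
arXiv:1906.09052.

\bibitem{BlairMalek} C.~D.~A.~Blair and E.~Malek, ``Geometry and fluxes of SL(5)
exceptional field theory,'' arXiv:1412.0635.

\bibitem{Sakatani} Y.~Sakatani, ``U-duality extension of Drinfel'd double,''
arXiv:1911.06320.

\bibitem{MT} E.~Malek and D.~C.~Thompson, ``Poisson-Lie U-duality in exceptional
field theory,'' arXiv:1911.07833.

\bibitem{MST} E.~Malek, Y.~Sakatani and D.~C.~Thompson, ``$E_{6(6)}$ exceptional
Drinfel'd algebras,'' arXiv:2007.08510.

\bibitem{Sakatani2} Y.~Sakatani, ``Extended Drinfel'd algebras and non-Abelian
duality,'' arXiv:2009.04454.

\bibitem{BGM} I.~Bakhmatov, K.~Gubarev and E.~T.~Musaev, ``Non-abelian tri-vector
deformations in $d=11$ supergravity,'' arXiv:2002.01915.

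\bibitem{GM} K.~Gubarev and E.~T.~Musaev, ``Polyvector deformations in
eleven-dimensional supergravity,'' arXiv:2011.11424.

\bibitem{BarGM} S.~Barakin, K.~Gubarev and E.~T.~Musaev, ``Tri-vector deformations
with external fluxes,'' arXiv:2410.01629.

\bibitem{MP} E.~T.~Musaev and T.~Petrov, ``Tri-vector deformations on compact
isometries,'' arXiv:2302.08749.

\bibitem{BMP} I.~Bogatyrev, E.~T.~Musaev and T.~Petrov, ``Yang-Baxter symmetries
of Type II supergravity,'' arXiv:2606.14541.

\bibitem{HS6} O.~Hohm and H.~Samtleben, ``Exceptional field theory I: $E_{6(6)}$
covariant form of M-theory and type IIB,'' arXiv:1312.0614.

\bibitem{CSW} A.~Coimbra, C.~Strickland-Constable and D.~Waldram,
``$E_{d(d)}\times\RR^+$ generalised geometry, connections and M theory,''
arXiv:1112.3989.

\bibitem{HS7} O.~Hohm and H.~Samtleben, ``Exceptional field theory II:
$E_{7(7)}$,'' arXiv:1312.4542.

\bibitem{HJ} C.~M.~Hull and B.~Julia, ``Duality and moduli spaces for time-like
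reductions,'' arXiv:hep-th/9803239.

\bibitem{Malek} E.~Malek, ``Timelike U-dualities in generalised geometry,''
arXiv:1301.0543.

\bibitem{CEK} M.~Cederwall, J.~Edlund and A.~Karlsson, ``Exceptional geometry and
tensor fields,'' arXiv:1302.6736.

\bibitem{Lich} A.~Lichnerowicz and A.~Medina, ``On Lie groups with left-invariant
symplectic or K\"ahlerian structures,'' Lett.\ Math.\ Phys.\ {\bf 16} (1988) 225.

\bibitem{BZ} C.~D.~A.~Blair and S.~Zhidkova, ``Generalised U-dual solutions in
supergravity,'' arXiv:2203.01838.

\bibitem{vT} S.~J.~van Tongeren, ``Almost abelian twists and AdS/CFT,''
arXiv:1610.05677.

\bibitem{Milnor} J.~Milnor, ``Curvatures of left invariant metrics on Lie
groups,'' Adv.\ Math.\ {\bf 21} (1976) 293.

\bibitem{OV} A.~Okounkov and A.~Vershik, ``A new approach to representation
theory of symmetric groups,'' Selecta Math.\ {\bf 2} (1996) 581.

\bibitem{Bryant} R.~L.~Bryant, ``On the geometry of almost complex
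6-manifolds,'' arXiv:math/0508428, appendix.

\end{thebibliography}
\end{document}
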